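\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IDW}{\mathcal{IDW}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cohomogeneity one steady solitons]{A short proof of the classification of noncollapsed cohomogeneity one steady Ricci solitons in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Deng and Wang: Appleton's uniqueness conjecture in all even dimensions, and the classifications of non-Ricci-flat $\kappa$-noncollapsed cohomogeneity one steady gradient Ricci solitons in dimensions four and five. The conjecture follows from a change of variables that makes the soliton equations order preserving. The classifications follow from one estimate on the shape of the principal orbits, which holds in every dimension.
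\end{abstract}

\maketitle

\section{Introduction}

A steady gradient Ricci soliton is a connected Riemannian manifold $(M,g)$ together with a smooth solution $f$ of
\[
 \Ric+\nabla^2f=0.
\]
It is $\kappa$-noncollapsed if $\Vol B(x,\rho)\ge\kappa\rho^{\dim M}$ for every ball on which $|\Rm|\le\rho^{-2}$. We call it noncollapsed if this holds for some $\kappa>0$, and collapsed otherwise.

Complete noncollapsed steady solitons are candidates for singularity models of the Ricci flow. By Brendle's theorem \cite{Bre}, the only nonflat one in dimension three is the rotationally symmetric soliton of Bryant \cite{Bry}. In higher dimensions there are further examples of cohomogeneity one, due to Ivey \cite{Ivey}, Dancer--Wang \cite{DaW} and Appleton \cite{App}, among others. Deng and Wang recently determined all noncollapsed examples of cohomogeneity one in dimensions four and five, and proved a conjecture of Appleton on the way \cite[Theorems 1.1, 1.3 and 1.6]{DeW}. We give simpler proofs of these three theorems. The first is the classification in dimension four.

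\begin{theo}\label{thm:four}
Suppose a compact connected Lie group acts almost effectively, isometrically and with cohomogeneity one on a complete, $\kappa$-noncollapsed, non-Ricci-flat steady gradient Ricci soliton $(M^4,g,f)$. Then there is exactly one singular orbit, and up to scaling one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The singular orbit is a point and $M$ is the Bryant soliton.
\item The singular orbit has codimension two, and the universal cover $\widehat M$ is Appleton's noncollapsed soliton on $\mathcal O(-k)$ for some $k\ge3$. Either $M=\widehat M$, or $k$ is even and $M$ is the quotient of $\widehat M$ by the free involution \eqref{eq:J}.
\end{enumerate}
In particular, the isometry group of a finite Riemannian cover of $M$ has a connected subgroup locally isomorphic to $U(2)$.
\end{theo}

Appleton's solitons are defined as follows. Let $(B^{2n},\widehat g)$, $n\ge1$, be a compact connected K\"ahler--Einstein manifold with $\Ric_{\widehat g}=2(n+1)\widehat g$. Write $c_1(B)=p\eta$ with $p\in\mathbb N$ and $\eta$ primitive, and let $\pi:\mathcal L_k\to B$ be the line bundle with Chern class $-k\eta$. Off the zero section consider
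\begin{equation}\label{eq:ansatz}
 g=dt^2+a(t)^2\theta\otimes\theta+b(t)^2\pi^*\widehat g,\qquad f=f(t),
\end{equation}
where $\theta$ is a connection form and $-\frac12d\theta$ is the pullback of the K\"ahler form. Smoothness requires $a$ to extend as an odd function and $b,f$ as even functions. After scaling $g$ and adding a constant to $f$, the initial data are
\begin{equation}\label{eq:initial}
 a(0)=b'(0)=f(0)=f'(0)=0,\qquad b(0)=1,\qquad a'(0)=\alpha:=\frac{(n+1)k}{p}.
\end{equation}
The one remaining parameter is $\mu=f''(0)$. For $k>p$, Appleton found a value of $\mu$ that gives a complete noncollapsed soliton, and he conjectured that there is no other.

\begin{theo}\label{thm:app}
Let $k>p$. There is $\mu_*<0$ such that the maximal solution with data \eqref{eq:initial} and $f''(0)=\mu$ is
\[
\begin{cases}
 \text{incomplete}&\text{if }\mu>\mu_*,\\
 \text{complete and noncollapsed, with }a/b\to1,&\text{if }\mu=\mu_*,\\
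 \text{complete and collapsed, with }a/b\to0,&\text{if }\mu<\mu_*.
\end{cases}
\]
Hence, up to scaling and isometry, Appleton's soliton is the only complete noncollapsed steady soliton of the form \eqref{eq:ansatz} on $\mathcal L_k$.
\end{theo}

\begin{rem}
The case $n=1$ was proved independently by Ribeiro and Tran \cite[Theorem 6.1]{RT}, and the uniqueness assertion for all $n$ by Law \cite{Law}. Like \cite{DeW} and \cite{Law}, we compare two solutions at equal values of $a/b$. Deng and Wang use a second-order equation and must first prove the positivity of a complicated auxiliary quantity. Law uses a first-order system that is singular at the zero section, and needs two preliminary monotonicity estimates and third-order expansions. With the unknown $w$ introduced in \eqref{eq:variables}, none of these preparations is needed. A single comparison lemma then gives the uniqueness, the trichotomy, and the restriction $k\ge3$ in Theorem \ref{thm:four}.
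\end{rem}

In dimension five, let $\IDW$ be the one-parameter family of doubly warped steady solitons on $\R^3\times\Sph^2$ from \cite{Ivey,DaW}. Its description is recalled in Section \ref{sec:five}.

\begin{theo}\label{thm:five}
Let $(M^5,g,f)$ satisfy the hypotheses of Theorem \ref{thm:four}, with dimension five in place of four. Then its universal cover is a finite equivariant cover. Up to scaling, this cover is either the Bryant soliton on $\R^5$ or a member of $\IDW$ on $\R^3\times\Sph^2$, and not both.
\end{theo}

Both classifications rest on the following observation. Let $V(t)$ be the volume and $L^0(t)$ the trace-free shape operator of the $m$-dimensional orbit at distance $t$ from the singular orbit. On a noncollapsed soliton, for $t\ge1$,
\begin{equation}\label{eq:key}
 V(t)\ge c\,t^{m/2},\qquad \int_1^t|L^0|\le C\sqrt{\log t}.
\end{equation}
So the size of the orbits grows like a power of $t$, while their shape changes more slowly than any power. The first inequality comes from the blow-up argument of \cite[Proposition 4.1]{DeW}, which we include in full. The second follows from it in a few lines by means of B\"ohm's Lyapunov function \cite{Bohm,DHW}.

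We show that a missing symmetry in dimension four, or a principal orbit with infinite fundamental group in any dimension, would change the shape at a power rate. This replaces the tools used in \cite{DeW}: dimension reduction to three-dimensional ancient flows, Buttsworth's diagonalization theorem, Nash entropy bounds, Bamler's theorem on fundamental groups, and the volume estimate of Bamler--Chan--Ma--Zhang.

Section \ref{sec:pre} collects the equations and the results quoted from Appleton. Theorem \ref{thm:app} is proved in Section \ref{sec:app} and the estimate \eqref{eq:key} in Section \ref{sec:shape}. Sections \ref{sec:four} and \ref{sec:five} contain the two classifications.

\section{Preliminaries on the soliton equations and Appleton's family}\label{sec:pre}

Let $(M^{m+1},g,f)$ be a complete non-Ricci-flat steady gradient Ricci soliton on which a compact connected Lie group $G$ acts isometrically with cohomogeneity one. We average $f$ over $G$ to make it invariant; by Remark \ref{rem:f} this only adds a constant. The scalar curvature $R$ is nonnegative \cite{Chen}, and $R+|\nabla f|^2$ is a positive constant, which we scale to be $1$. Since $\Delta f=-R$, the operator $\Delta_f=\Delta-\nabla f\cdot\nabla$ satisfies $\Delta_ff=-1$.

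Compact steady solitons are Ricci-flat, and so are complete ones with two ends \cite{MW}. Hence $M/G=[0,\infty)$ and
\[
 M=G\times_K\R^{\ell+1},
\]
where $K$ acts orthogonally on the slice $\R^{\ell+1}$ and transitively on its unit sphere. Let $t$ be the distance from $\Sigma=G/K$, and let $\gamma(t)=[1,te]$ for a unit vector $e$. The ray $\gamma$ identifies each principal orbit with a fixed space $P=G/G_o$, and $g=dt^2+g_t$.

Primes denote $t$-derivatives, and norms on $P$ refer to $g_t$. Let $r$, $S$ and $V$ be the Ricci endomorphism, scalar curvature and volume of $g_t$. Put
\[
 L=\tfrac12g_t^{-1}g_t',\quad H=\tr L=V'/V,\quad L^0=L-\tfrac Hm\,\mathrm{Id},\quad
 \varphi=-f',\quad \xi=H+\varphi.
\]
On functions of $t$ we have $\Delta_fu=u''+\xi u'$. The soliton equation (see \cite{BDW}) and $\Delta_ff=-1$ give
\begin{equation}\label{eq:ode}
 L'+\xi L=r,\qquad \xi'=-|L|^2,\qquad \varphi'+\xi\varphi=1.
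\end{equation}
Taking the trace of the first equation, and then adding the third, we get
\begin{equation}\label{eq:trace}
 \Delta_f\log V=H'+\xi H=S,\qquad S+|L|^2=\xi^2-1.
\end{equation}
The function $W=Ve^{-f}$ satisfies $W'=\xi W$. The next estimates are standard \cite{BDW}.

\begin{lem}\label{lem:basic}
We have $\ell\ge1$, $\xi\ge1$, $0\le H\le m/t$ and $0\le R\le 2m/t$.
\end{lem}

\begin{proof}
By invariance $\varphi(0)=0$, so $(W\varphi)'=W$ gives $\varphi>0$ for $t>0$. Then $(W\varphi')'=W|L|^2\varphi\ge0$ gives $\varphi'\ge0$. Hence $H'=-|L|^2-\varphi'\le-H^2/m$ on $(0,\infty)$, which forces $0\le H\le m/t$. If $\ell=0$, then $H(0)=0$ by reflection symmetry, so $H\equiv0$ and $\varphi'\equiv0$, a contradiction.

Since $R\ge0$, $\varphi$ increases to a limit $c\in(0,1]$. Then $\varphi'\to1-c^2$, so $c=1$. Thus $\xi$ decreases to $1$, and $R=1-\varphi^2\le2(1-\varphi)\le2H$.
\end{proof}

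\begin{rem}\label{rem:f}
The difference of two potentials has parallel gradient. If this Killing field were nonzero, its flow would carry points of $\Sigma$, where $R=1$, to infinity, where $R\to0$. So the potential is unique up to a constant.
\end{rem}

Since $\xi\ge1$, and $W=O(t)$ near $t=0$, the variable $\sigma=-\int_t^\infty W^{-1}$ increases from $-\infty$ to $0$. Moreover $\Delta_f=W^{-2}\partial_\sigma^2$. We call a continuous function $u(t)$ \emph{subharmonic} if it is convex in $\sigma$. This holds whenever $u$ is touched from below at each $t_0$ by a smooth $\tilde u$ with $\Delta_f\tilde u(t_0)\ge0$. Elementary properties of convex functions on $(-\infty,0)$ give the following.

\begin{lem}\label{lem:convex}
A function that is subharmonic for large $t$ has a limit in $(-\infty,\infty]$ as $t\to\infty$. A subharmonic function on $(0,\infty)$ that is bounded near $t=0$ is nondecreasing. \qed
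\end{lem}

Our subharmonic functions will be built from lengths.

\begin{lem}\label{lem:length}
Let $X$ be a nonzero vector and $\omega$ a nonzero covector at a point of $P$, both independent of $t$. Then
\[
 \Delta_f\log|X|^2\ge\frac{2\langle rX,X\rangle}{|X|^2},\qquad
 \Delta_f\log|\omega|^2\ge-\frac{2\langle r\omega^\sharp,\omega^\sharp\rangle}{|\omega|^2}.
\]
\end{lem}

\begin{proof}
We have $(|X|^2)'=2\langle LX,X\rangle$ and $(|X|^2)''=2\langle L'X,X\rangle+4|LX|^2$. The Cauchy--Schwarz inequality gives $(\log|X|^2)''\ge2\langle L'X,X\rangle/|X|^2$. Now use \eqref{eq:ode}. The same formulas hold for $|\omega|^2$, with $-L$ and $\omega^\sharp$ in place of $L$ and $X$.
\end{proof}

We turn to the metrics \eqref{eq:ansatz}, which are scaled by \eqref{eq:initial} instead. The soliton equation is \cite[(2.1)--(2.3)]{App}
\begin{equation}\label{eq:abf}
\begin{gathered}
 f''=\frac{a''}a+2n\frac{b''}b,\qquad
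 a''=2n\Big(\frac{a^3}{b^4}-\frac{a'b'}b\Big)+a'f',\\
 b''=\frac{2(n+1)}b-\frac{2a^2}{b^3}-\frac{a'b'}a-(2n-1)\frac{(b')^2}b+b'f'.
\end{gathered}
\end{equation}
It implies that $Q=a/b$ satisfies
\begin{equation}\label{eq:Q}
 \big(e^{-f}b^{2n+1}Q'\big)'=2(n+1)e^{-f}b^{2n-1}(Q^3-Q).
\end{equation}
We quote the following facts from \cite[Theorem 2.1, Corollary 3.5, Lemmas 4.1, 4.2 and 5.3, Section 6, Lemma 7.1, Theorem 7.2]{App}. They are also the starting point of \cite{DeW}.

\begin{theo}[Appleton]\label{thm:known}
Let $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\mu\in\R$ determines a unique maximal solution of \eqref{eq:abf} and \eqref{eq:initial}. It is incomplete if $\mu>0$.
\item Let $\mu\le0$. Then $f'\le0$, and $a',b'\ge0$ as long as $Q<1$. If $Q<1$ on the whole maximal interval, the solution is complete.
\item A complete solution with $\mu<0$ has $Q<1$. Either $Q\to0$ and the soliton is collapsed, or $Q\to1$ and it is noncollapsed.
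\item If $k>p$, the solution with $\mu=0$ is incomplete, and some $\mu_*<0$ gives a complete solution with $Q\to1$.
\end{enumerate}
\end{theo}

Uniqueness in (a) is stated in \cite{App} for analytic solutions. This suffices because solitons are analytic; see \cite[Section 2.1]{Law}. The inequality in (c) is stated there as $Q\le1$. It is strict because $Q\equiv1$ solves \eqref{eq:Q}.

\section{Proof of Theorem \ref{thm:app}}\label{sec:app}

Consider a solution with $\mu\le0$. Let $[0,T)$ be the maximal interval on which it exists with $Q<1$ and $Q'>0$. There $x=Q^2$ is a coordinate, with range $[0,\bar x)$. By \eqref{eq:Q}, once $Q'$ vanishes at a level below $1$, it is negative from then on. Hence
\begin{equation}\label{eq:xbar}
 \bar x<1\quad\Longrightarrow\quad\sup Q<1.
\end{equation}
Put $q=1/(1-x)$ and
\begin{equation}\label{eq:variables}
 v=bQ',\qquad h=\frac{b'}{Qv},\qquad Z=\frac{2nb'-bf'}Q,\qquad w=Z-qv.
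\end{equation}
The functions $v>0$ and $h\ge0$, and equation \eqref{eq:h} below, appear in \cite[Section 3]{DeW}. The last equation of \eqref{eq:abf} gives $b''(0)=n+1$. So $v,h,w$ are continuous at $x=0$, with
\begin{equation}\label{eq:start}
 v(0)=\alpha,\qquad w(0)=\frac{2n(n+1)-\mu}\alpha-\alpha.
\end{equation}

\begin{lem}\label{lem:system}
On $(0,\bar x)$ we have
\begin{align}
 v_x&=-\frac{w+qv}2-\frac{(n+1)(1-x)}v,\label{eq:v}\\
 (xh)_x&=\frac{n+1-x+(n+1)(1-x)\,xh}{v^2},\label{eq:h}\\
 w_x&=\Psi(v,h,w):=\Big(h+\frac q2\Big)w+\frac1v-\Big(nh^2-qh+\frac{q^2}2\Big)v.\label{eq:w}
\end{align}
For fixed $x$, the function $\Psi$ is decreasing in $v>0$ and concave in $h$. Along the solution, $\partial_h\Psi\ge0$.
\end{lem}

\begin{proof}
With $\psi=2nb'/b-f'$, the system \eqref{eq:abf} reads
\begin{gather*}
 \psi'=-\frac{a''}a-2n\frac{(b')^2}{b^2},\qquad a''=\frac{2nQ^3}b-\psi a',\\
 (Qb')'=\frac{2Q(n+1-x)}b-\psi Qb'.
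\end{gather*}
Since $v=a'-Qb'$, $Z=b^2\psi/a$ and $\partial_x=\frac b{2Qv}\partial_t$, this gives
\begin{gather*}
 v_x=-\frac Z2-\frac{(n+1)(1-x)}v,\qquad (Qb')_x=\frac{n+1-x}v-\frac{ZQb'}{2v},\\
 Z_x=hZ-\frac nv-nh^2v.
\end{gather*}
The first identity is \eqref{eq:v}. The first two give \eqref{eq:h}, because $xh=Qb'/v$. As $q_x=q^2$,
\[
 w_x=Z_x-qv_x-q^2v=\Big(h+\frac q2\Big)Z+\frac1v-nh^2v-q^2v,
\]
which is \eqref{eq:w}. Concavity in $h$ is clear. Monotonicity in $v$ follows from
\[
 nh^2-qh+\tfrac12q^2=(n-\tfrac12)h^2+\tfrac12(h-q)^2\ge0.
\]
Finally, along the solution $\partial_h\Psi=Z-2nhv=-bf'/Q\ge0$.
\end{proof}

The reason for passing from $Z$ to $w$ is that the term $-n/v$, which has the wrong monotonicity in $v$, becomes $1/v$.

\begin{lem}\label{lem:compare}
Consider two solutions with the same $n$, with $\alpha_1\le\alpha_2$ and $\mu_1<\mu_2\le0$. If the second is complete and has $Q_2<1$, then $\sup Q_1<1$.
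\end{lem}

\begin{proof}
Suppose not. By \eqref{eq:xbar} we have $\bar x_1=1$, so both triples $(v_i,h_i,w_i)$ are defined on $[0,\bar x_2)$. By \eqref{eq:start}, $v_1(0)\le v_2(0)$ and $w_1(0)>w_2(0)$. Let $[0,x_0)\subset[0,\bar x_2)$ be the maximal interval on which $w_1>w_2$.

By \eqref{eq:v}, the function $D=(v_2-v_1)/\sqrt{1-x}$ satisfies
\[
 D_x=\frac{w_1-w_2}{2\sqrt{1-x}}+\frac{(n+1)(1-x)}{v_1v_2}\,D,\qquad D(0)\ge0.
\]
So $D$ is positive and increasing on $(0,x_0)$, and in particular $v_1<v_2$ there. Equation \eqref{eq:h} is linear in $xh$, with initial value $0$ and positive numerator. Hence $v_1<v_2$ implies $h_1\ge h_2$ on $(0,x_0)$. By Lemma \ref{lem:system}, $\Psi(v_1,\cdot,w_1)$ is nondecreasing on $[h_2,h_1]$, and
\[
 \Psi(v_1,h_1,w_1)\ge\Psi(v_1,h_2,w_1)\ge\Psi(v_2,h_2,w_1)\ge\Psi(v_2,h_2,w_2).
\]
Thus $w_1-w_2$ is nondecreasing, and $x_0=\bar x_2$.

Consequently $v_2/\sqrt{1-x}\ge D\ge c>0$ near $\bar x_2$. In terms of $t$, this says that
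\[
 (\arcsin Q_2)'\ge c/b_2\qquad\text{for $t$ near $T_2$}.
\]
If $T_2<\infty$, then $Q_2(T_2)<1$ and $Q_2'(T_2)>0$, contradicting the maximality of $T_2$. So $T_2=\infty$. By \eqref{eq:abf} and Theorem \ref{thm:known}(b),
\[
 b_2b_2''\le2(n+1)-(2n-1)(b_2')^2,
\]
which is negative when $b_2'>2$. Hence $b_2\le1+2t$. Then $\arcsin Q_2$ is unbounded, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Take $\mu_*$ from Theorem \ref{thm:known}(d). Its solution is complete and noncollapsed, with $Q_{\mu_*}<1$ and $\sup Q_{\mu_*}=1$.

If $\mu<\mu_*$, Lemma \ref{lem:compare} gives $\sup Q_\mu<1$. By Theorem \ref{thm:known}(b) and (c), the solution is complete and collapsed, with $Q_\mu\to0$. If some $\mu\in(\mu_*,0)$ gave a complete solution, then Lemma \ref{lem:compare} would give $\sup Q_{\mu_*}<1$, which is false. The solutions with $\mu\ge0$ are incomplete by Theorem \ref{thm:known}(a) and (d).
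\end{proof}

The same lemma settles the bundles of low degree.

\begin{cor}\label{cor:low}
If $1\le k\le p$ and $\mu<0$, then $\sup Q<1$.
\end{cor}

\begin{proof}
Here $\alpha\le n+1$. As the second solution in Lemma \ref{lem:compare} take Calabi's Ricci-flat metric \cite{Cal}, which for $n=1$ is the Eguchi--Hanson metric:
\[
 f=0,\qquad b''=(n+1)b^{-2n-3},\qquad a=bb'.
\]
It has $Q=b'=\sqrt{1-b^{-2n-2}}<1$ and $a'=1+nb^{-2n-2}$. Substitution shows that it is a complete solution of \eqref{eq:abf}, with $\alpha=n+1$ and $\mu=0$.
\end{proof}

\section{Shape of the orbits and finite fundamental group}\label{sec:shape}

In this section $(M^{m+1},g,f)$ is as at the start of Section \ref{sec:pre} and is also $\kappa$-noncollapsed. We prove \eqref{eq:key}. The blow-up argument in the next proof is that of \cite[Proposition 4.1]{DeW}.

\begin{prop}\label{prop:volume}
For $t\ge1$ we have $|\Rm|\le C/t$ and $V\ge c\,t^{m/2}$.
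\end{prop}

\begin{proof}
Suppose that $T_i|\Rm|(T_i)\to\infty$ with $T_i\to\infty$. Let $t_i$ maximize
\[
 |\Rm|(t)\,\big(T_i/2-|t-T_i|\big)^2
\]
over $|t-T_i|\le T_i/2$. Put $A_i=|\Rm|(t_i)$ and $d_i=T_i/2-|t_i-T_i|$. Since $A_id_i^2\ge|\Rm|(T_i)T_i^2/4$ and $d_i\le T_i/2$, both $A_id_i$ and $A_id_i^2$ tend to infinity. Where $|t-t_i|\le d_i/2$ we have $|\Rm|\le4A_i$ and $0\le R\le2m/d_i=o(A_i)$.

The flow $\Phi_\tau$ of $\nabla f$ has speed at most $1$. So for large $i$ the Ricci flows $g_i(\tau)=A_i\Phi_{\tau/A_i}^*g$, $|\tau|\le1$, satisfy $|\Rm|\le4$ and $R=o(1)$ on the $g_i(0)$-ball about $\gamma(t_i)$ of radius $\sqrt{A_i}\,d_i/4\to\infty$. Noncollapsing bounds the volume of the concentric unit ball from below. Under these bounds, Hamilton's compactness theorem (see \cite[Chapter 5]{MT}) gives a smooth pointed subsequential limit flow with complete time-zero slice $(N,o)$. It has $|\Rm|(o)=1$ and $R\equiv0$. Since $\partial_\tau R=\Delta R+2|\Ric|^2$, it is Ricci-flat.

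The ray $\gamma$ converges to a line through $o$. By the Cheeger--Gromoll splitting theorem, translations along this line are isometries of $N$. Any $y\in N$ is a limit of points $y_i=s_i\gamma(t(y_i))$ with $s_i\in G$. As $t$ is $1$-Lipschitz, the points $\gamma(t(y_i))$ stay at bounded $g_i(0)$-distance from $\gamma(t_i)$. So the $s_i$ subconverge to an isometry of $N$ that takes a point of the line to $y$. Thus $N$ is homogeneous. But homogeneous Ricci-flat manifolds are flat \cite{AK}. This contradiction proves the curvature bound.

For large $t$, take a ball centered at $\gamma(t/2)$ of radius $\rho=\varepsilon\sqrt t$. If the constant $\varepsilon$ is small, then $|\Rm|\le\rho^{-2}$ on this ball. Since $V$ is nondecreasing, the volume of the ball is at most $2\rho V(t)$. Hence $2V(t)\ge\kappa\rho^m$.
\end{proof}

\begin{prop}\label{prop:shape}
We have $\int_1^\infty t|L^0|^2\,dt<\infty$. Hence $\int_1^t|L^0|\le C\sqrt{\log t}$.
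\end{prop}

\begin{proof}
We use B\"ohm's function \cite{Bohm}, which was adapted to solitons in \cite[Proposition 2.17]{DHW}:
\[
 F=V^{2/m}\big(S+|L^0|^2\big)=V^{2/m}\big(\xi^2-1-H^2/m\big).
\]
By \eqref{eq:ode} and \eqref{eq:trace}, the last bracket has derivative $-2\xi|L^0|^2-2HS/m$. For $t\ge2$ we have $\xi-H/m\ge1/2$, and so
\[
 F'=-2V^{2/m}(\xi-H/m)|L^0|^2\le-c\,t|L^0|^2.
\]
Suppose $F(t_0)\le0$ for some $t_0\ge2$. Then $\Delta_f\log V=S\le0$ for $t\ge t_0$. By Lemma \ref{lem:convex}, $V$ is bounded, which contradicts Proposition \ref{prop:volume}. So $F>0$ on $[2,\infty)$, and integration gives the first claim. The second follows by the Cauchy--Schwarz inequality.
\end{proof}

Our first application uses the length of a closed one-form, a quantity studied for the orbit $\Sph^3\times\Sph^1$ in \cite[Section 8]{DeW}.

\begin{cor}\label{cor:ss}
The semisimple group $[G,G]$ has the same orbits as $G$.
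\end{cor}

\begin{proof}
Since $P$ maps equivariantly onto $\Sigma$, it suffices to show that $[G,G]$ is transitive on $P$. Otherwise $P$ fibers equivariantly over the nontrivial torus $G/([G,G]G_o)$, and so carries a nonzero invariant closed one-form $\omega$.

For each $g_t$, the divergence of $\omega$ is constant on $P$, hence zero. Thus $\omega$ is harmonic and of constant length, and Bochner's formula gives $\langle r\omega^\sharp,\omega^\sharp\rangle=-|\nabla\omega|^2\le0$. By Lemmas \ref{lem:length} and \ref{lem:convex}, $\log|\omega|^2$ is bounded below as $t\to\infty$. On the other hand $(\log|\omega|^2)'\le-2H/m+2|L^0|$, so \eqref{eq:key} gives
\[
 \log|\omega|^2\le C-\log t+C\sqrt{\log t}\longrightarrow-\infty.\qedhere
\]
\end{proof}

From now on we replace $G$ by the universal cover of $[G,G]$, which is compact and simply connected. Then every $G$-orbit has finite fundamental group. If $K^0$ is the identity component of $K$, the universal cover of $M$ is the finite cover
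\[
 \widehat M=G\times_{K^0}\R^{\ell+1}.
\]
As for any finite cover, the original action lifts to an action of a finite covering group on $\widehat M$.

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

Let $m=3$. Since $G$ acts almost effectively by isometries on $P$, we have $\dim G\le6$. So $G$ is $SU(2)$ or $SU(2)\times SU(2)$. In the second case the principal isotropy algebra is compact, of dimension three and of rank at most two, hence simple. It meets the first factor in an ideal, which is zero by almost effectiveness. The first factor is then transitive on $P$.

We may therefore assume that $G=SU(2)$, the group of unit quaternions. Then $G_o$ is finite, and $\ell=\dim K\in\{1,3\}$ because $\mathfrak{su}(2)$ has no two-dimensional subalgebra.

Pull $g_t$ back by $s\mapsto s\gamma(t)$ to a left-invariant metric on $SU(2)$. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be its eigenvalues relative to the unit round metric $g_*$. The eigenvectors may depend on $t$. For a left-invariant one-form $\omega$ of $g_*$-length one, put
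\[
 u_\omega=\log\big(\lambda_1|\omega|^2\big),\qquad\text{so that}\qquad 0\le u_\omega\le\log(\lambda_1/\lambda_3).
\]
This function vanishes exactly when the $g_*$-dual of $\omega$ lies in the top eigenspace. The next lemma takes the place of the asymptotic analysis and the ratio maximum principles in \cite[Sections 5 and 6]{DeW}.

\begin{lem}\label{lem:u}
The function $u_\omega$ is subharmonic and tends to $0$ as $t\to\infty$. If it is bounded near $t=0$, it vanishes identically.
\end{lem}

\begin{proof}
Write $u=u_\omega$. Fix $t_0$ and a $g_*$-orthonormal eigenbasis $E_1,E_2,E_3$ of $g_{t_0}$. By Milnor's formula \cite{Mil}, $r$ is diagonal in this basis, with eigenvalues
\[
 r_i=\frac{2\big(\lambda_i^2-(\lambda_j-\lambda_l)^2\big)}{\lambda_1\lambda_2\lambda_3},\qquad\{i,j,l\}=\{1,2,3\}.
\]
Therefore
\begin{equation}\label{eq:S}
 S=\frac{8\lambda_2\lambda_3-2(\lambda_1-\lambda_2-\lambda_3)^2}{\lambda_1\lambda_2\lambda_3}\le\frac8{\lambda_1},
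\end{equation}
and for $\{j,l\}=\{2,3\}$,
\[
 r_1-r_j=\frac{4(\lambda_1-\lambda_j)(\lambda_1+\lambda_j-\lambda_l)}{\lambda_1\lambda_2\lambda_3}
 \ge\frac4{\lambda_1}\Big(1-\frac{\lambda_j}{\lambda_1}\Big).
\]
The smooth function $\tilde u=\log(|E_1|^2|\omega|^2)$ touches $u$ from below at $t_0$. At $t_0$, the weights $p_j=\omega(E_j)^2/(\lambda_j|\omega|^2)$ satisfy $\sum p_j=1$ and $\sum p_j\lambda_j/\lambda_1=e^{-u}$. So Lemma \ref{lem:length} gives
\begin{equation}\label{eq:u}
 \Delta_f\tilde u\ge2\sum_jp_j(r_1-r_j)\ge\frac8{\lambda_1}\big(1-e^{-u}\big)\ge0\qquad\text{at }t_0.
\end{equation}
Hence $u$ is subharmonic, and it has a limit in $[0,\infty]$.

Suppose this limit is positive. Then $1-e^{-u}\ge\varepsilon>0$ for large $t$. By \eqref{eq:trace}, \eqref{eq:S} and \eqref{eq:u}, the function $u-\varepsilon\log V$ is subharmonic for large $t$, hence bounded below. On the other hand, $(\log(|X|^2/|Y|^2))'\le4|L^0|$ for any fixed nonzero vectors $X,Y$. Now \eqref{eq:key} yields
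\[
 \tfrac32\varepsilon\log t-C\le u\le\log(\lambda_1/\lambda_3)\le C+C\sqrt{\log t},
\]
which is impossible for large $t$. So $u\to0$. If $u$ is bounded near $t=0$, it is also nondecreasing by Lemma \ref{lem:convex}, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Suppose first that $\ell=3$. Then $\Sigma$ is a point, $M=\R^4$, and $t^{-2}g_t$ converges to a positive definite form as $t\to0$. So every $u_\omega$ is bounded near $0$, and $g_t$ is round by Lemma \ref{lem:u}. Up to scaling, the Bryant soliton is the only complete nonflat rotationally symmetric steady soliton on $\R^{m+1}$ for $m\ge2$; see \cite{Bry} and \cite[Chapter 1]{Chow}. This gives (i).

Now let $\ell=1$. After conjugation, $K^0=\{e^{i\vartheta}\}$. Identify the slice with $\mathbb C$ so that $e^{i\vartheta}$ acts as $e^{-ik\vartheta}$ with $k\ge1$. Then $\widehat M=\mathcal O(-k)$.

The normalizer of $K^0$ is $K^0\cup jK^0$. If $K=K^0$, then $M=\widehat M$. Otherwise $j\in K$. Its action on the slice conjugates every rotation to its inverse, so it is a reflection. We may choose the complex coordinate so that this reflection is $z\mapsto\bar z$. Then $j^2=-1=e^{i\pi}$ acts trivially, so $k$ is even, and $M$ is the quotient of $\widehat M$ by the deck involution
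\begin{equation}\label{eq:J}
 [s,z]\longmapsto[sj,\bar z].
\end{equation}

It remains to identify the metric. Let $\omega_1,\omega_2,\omega_3$ be the coframe dual to the quaternions $i,j,ij$. For $t\le1$ the eigenvalue $\lambda_1$ is bounded. The equivariant projection $M\to G/K$ is smooth, so its differential is also bounded for $t\le1$. This says that
\[
 |\omega_2(X)|+|\omega_3(X)|\le C|X|\qquad\text{for all }X\in\mathfrak{su}(2).
\]
Hence $u_{\omega_2}$ and $u_{\omega_3}$ are bounded near $0$, and they vanish by Lemma \ref{lem:u}. Thus on $\widehat M$
\[
 g=dt^2+a(t)^2\omega_1^2+b(t)^2(\omega_2^2+\omega_3^2),\qquad a\le b.
\]
The same lemma gives $\log(b^2/a^2)=u_{\omega_1}\to0$, that is, $Q\to1$.

This is the ansatz \eqref{eq:ansatz} with $n=1$ and $p=2$. Rescale so that \eqref{eq:initial} holds. Then $\mu<0$, because $R=-\Delta f=-2\mu$ is positive on the singular orbit. Corollary \ref{cor:low} gives $k\ge3$, and Theorem \ref{thm:app} shows that $\widehat M$ is Appleton's soliton. This gives (ii).

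The last assertion of the theorem holds because both models are $U(2)$-invariant.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

We first recall the family $\IDW$ in the form given by Dancer and Wang. For a steady soliton
\begin{equation}\label{eq:double}
 g=dt^2+a(t)^2g_{\Sph^2}+b(t)^2g_{\Sph^2},\qquad f=f(t),
\end{equation}
put $ds=\xi\,dt$ and
\[
 (X_1,X_2,Y_1,Y_2)=\frac{\sqrt2}\xi\Big(\frac{a'}a,\frac{b'}b,\frac1a,\frac1b\Big).
\]
Then \eqref{eq:ode} becomes
\[
 \frac{dX_i}{ds}=X_i(|X|^2-1)+\frac{Y_i^2}{\sqrt2},\qquad
 \frac{dY_i}{ds}=Y_i\Big(|X|^2-\frac{X_i}{\sqrt2}\Big),
\]
and \eqref{eq:trace} gives
\begin{equation}\label{eq:ball}
 |X|^2+|Y|^2=1-\xi^{-2}.
\end{equation}
So the trajectory determines $\xi$, $a$, $b$, $dt$ and $f'$. The family $\IDW$ consists of the solitons whose trajectories lie in $\{Y_1,Y_2>0,\ |X|^2+|Y|^2<1\}$ and tend to $(2^{-1/2},0,2^{-1/2},0)$ as $s\to-\infty$ \cite[Section 3 and Theorem 4.17]{DaW}.

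\begin{proof}[Proof of Theorem \ref{thm:five}]
By Section \ref{sec:shape} we may replace $M$ by its finite cover $\widehat M$. Then $K$ is connected, $\Sigma$ is closed and simply connected, and $\pi_1(P)$ is finite. As $\ell\ge1$, the dimension of $\Sigma$ is $0$, $2$ or $3$.

If $\dim\Sigma=3$, then $H^2(\Sigma;\mathbb Z)=0$ by Poincar\'e duality. So the normal circle bundle is trivial and $P=\Sigma\times\Sph^1$. This contradicts the finiteness of $\pi_1(P)$.

If $\dim\Sigma=0$, then $M=\R^5$. The only compact connected subgroup of $SO(5)$ that is transitive on $\Sph^4$ is $SO(5)$ itself \cite{MS}. So the soliton is rotationally symmetric, and it is the Bryant soliton.

If $\dim\Sigma=2$, then $\Sigma$ is a round sphere on which $G$ acts through $SO(3)$. Hence $G=SU(2)\times G_1$, where $G_1$ acts trivially on $\Sigma$, and $K=\Sph^1\times G_1$. The slice representation $K\to SO(3)$ is transitive on $\Sph^2$, hence onto. Since $SO(3)$ has trivial center, the central factor $\Sph^1$ acts trivially on the slice. Therefore
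\[
 M=G\times_K\R^3=\R^3\times\Sph^2,
\]
and $G$ acts through the product action of $SO(3)\times SO(3)$. The principal isotropy group rotates the tangent planes of the two spheres independently, so $g$ has the form \eqref{eq:double}.

Smoothness gives $a(0)=b'(0)=f'(0)=0$, $a'(0)=1$ and $b(0)>0$. Thus, as $t\to0$, we have $\xi\sim2/t$, $s\to-\infty$ and $(X,Y)\to(2^{-1/2},0,2^{-1/2},0)$. Together with $Y_i>0$ and \eqref{eq:ball}, this shows that the soliton belongs to $\IDW$.

The two alternatives exclude each other because $\R^3\times\Sph^2$ is not contractible.
\end{proof}

\end{document}
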